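\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\ev}{\operatorname{ev}}

\title{The topological fundamental group of fibred surfaces of slope less than four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:S\to B$ be a relatively minimal fibration of a complex projective surface, with smooth fibre $F$ of genus at least $2$. How much of $\pi_1(F)$ survives in $\pi_1(S)$?

Xiao proved in 1987 that, if the slope of $f$ is less than $4$, the image of $\pi_1(F)$ in the \emph{algebraic} fundamental group has order at most $2$, and is trivial unless $F$ is hyperelliptic. His theorem does not exclude an infinite image that no finite cover detects.

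We prove the same statement for the \emph{topological} fundamental group. The main tool is a Clifford inequality for square integrable sections on an arbitrary infinite Galois cover of a curve. A family of double covers shows that both results are sharp.
\end{abstract}
\maketitle

\section{Introduction.}

This paper is about the restrictions that the numerical invariants of a fibred surface impose on its fundamental group. We first fix the terminology.

\begin{defi}
A \emph{fibration} is a surjective morphism with connected fibres $f:S\to B$ from a smooth complex projective surface to a smooth curve of genus $b$. We always assume that a smooth fibre $F$ has genus $g\ge2$ and that no fibre contains a $(-1)$-curve. We set
$$K_f=K_S-f^*K_B,\qquad \chi_f=\deg f_*\OO_S(K_f)=\chi(\OO_S)-(g-1)(b-1).$$
If $\chi_f>0$, the \emph{slope} of $f$ is $K_f^2/\chi_f$.
\end{defi}

The divisor $K_f$ is nef (see \cite{Be}), and the slope is at least $4-4/g$ (\cite{X1}, \cite{CH}).

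\begin{defi}
The \emph{vertical group} $\V_f$ is the image of $\pi_1(F)\to\pi_1(S)$.
\end{defi}

It is a normal subgroup, and $\pi_1(S)/\V_f$ is the orbifold fundamental group of $B$, with orbifold points given by the multiple fibres (\cite{X2}, \cite{CKO}). So $\V_f$ is the only part of $\pi_1(S)$ which cannot be read off from the base. Its image in the profinite completion is controlled by the following theorem (see also the introduction of \cite{MP}).

\begin{teo}[{\cite[Theorem 1]{X1}}]\label{xiao}
If $K_f^2<4\chi_f$, the image of $\pi_1^{\rm alg}(F)\to\pi_1^{\rm alg}(S)$ has order at most $2$, and it is trivial if the general fibre is not hyperelliptic.
\end{teo}

Fundamental groups of surfaces need not be residually finite \cite{To}. Neither need vertical groups, since for a Lefschetz pencil $\V_f$ is the whole of $\pi_1(S)$. Thus theorem \ref{xiao} leaves open the following problem.

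\begin{question}\label{q}
Does the conclusion of theorem \ref{xiao} hold for $\V_f$ itself?
\end{question}

For hyperelliptic fibrations $\V_f$ was studied by Xiao \cite{X2} through the branch curve of the associated double cover, and we claim no novelty in that case. Lu and Zuo \cite{LZ} proved that non-hyperelliptic fibrations of genus $g\ge16$ have slope at least $4$. For non-hyperelliptic fibrations of genus $3\le g\le15$ we know of no earlier answer, not even that $\V_f$ is finite. Our proof treats all fibrations at once.

Since finite covers may be missing, we work on the universal cover, as in \cite{Gr} and \cite{Ko}, and measure spaces of square integrable sections by their von Neumann dimension $h_G$. In section \ref{zeros} we prove the form of Clifford's theorem that we need. No assumption is made on the group, except that it is infinite.

\begin{teo}\label{cliff0}
Let $\tilde C\to C$ be a connected unramified Galois cover, with infinite group $G$, of a compact Riemann surface of genus $g$. If $L$ is a line bundle on $C$ with $0\le\deg L\le 2g-2$, then
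$$h_G(C,L)\le\tfrac12\deg L.$$
\end{teo}

In section \ref{slope} we use it to answer question \ref{q}.

\begin{teo}\label{main0}
If $\V_f$ is infinite, then $K_f^2\ge4\chi_f$.
\end{teo}

\begin{teo}\label{top0}
If $K_f^2<4\chi_f$, then $\V_f$ has order at most $2$ and $\pi_1(S)$ is residually finite. If moreover the general fibre is not hyperelliptic, then $\V_f$ is trivial, so that $\pi_1(S)$ is the orbifold fundamental group of the base.
\end{teo}

For instance, a non-hyperelliptic fibration over $\PP^1$ of slope less than $4$ and without multiple fibres has simply connected total space.

The induction in section \ref{slope} is modelled on the relative Noether inequality of Yuan and Zhang \cite{YZ}. They remove the error term coming from the genus of $B$ by Frobenius base change, which is not available here. We use instead a vanishing theorem on the disc.

Finally, in section \ref{family} we check on a family of double covers that the constants in theorems \ref{cliff0} and \ref{main0} cannot be improved.

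\section{Zeros of square integrable sections.}\label{zeros}

Let $X$ be a compact connected complex manifold, $G$ a countable group and $p:\tilde X\to X$ a principal $G$-covering, possibly disconnected. We write line bundles additively. Given a line bundle $L$, we choose Hermitian metrics on $X$ and $L$ and lift them to $\tilde X$.

\begin{defi}
$\HH(X,L)$ is the Hilbert space of square integrable holomorphic sections of $p^*L$. If $\{e_i\}$ is an orthonormal basis, the function $\sum|e_i|^2$ descends to $X$, and
$$h_G(X,L)=\dim_G\HH(X,L)=\int_X\sum_i|e_i|^2 .$$
\end{defi}

This number is finite, does not depend on the metrics, and vanishes only if $\HH(X,L)=0$. The integral formula shows that it does not change if we replace $\tilde X$ by a component and $G$ by its stabilizer. We recall three standard facts.

\smallskip
(a) For a bounded equivariant map $T:\HH_1\to\HH_2$ of Hilbert $G$-modules, $\dim_G\HH_1=\dim_G\ker T+\dim_G\overline{\operatorname{im}T}$ (\cite[Chapter 1]{Lu}).

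\smallskip
(b) By Atiyah's index theorem \cite{At} and Serre duality, on a curve of genus $g$
\begin{equation}\label{rr1}
h_G(X,L)-h_G(X,K_X-L)=\deg L+1-g,
\end{equation}
and on a surface
\begin{equation}\label{rr2}
h_G(X,L)+h_G(X,K_X-L)\ge\chi(X,L).
\end{equation}

\smallskip
(c) By the Cauchy estimates, for every compact $Q\subset\tilde X$ there is a constant $c$ such that
\begin{equation}\label{cauchy}
\sum_{\gamma\in G}\ \sup_{\gamma Q}|s|^2\le c\,\|s\|^2\qquad\text{for all } s\in\HH(X,L).
\end{equation}
Hence sections tend to zero at infinity and products of sections are square integrable. Moreover, pulling back to a compact curve or to a finite set, with the induced $G$-covering, is a bounded operator. Division by a local equation of a divisor is continuous for locally uniform convergence. So, if $\Gamma$ is a reduced divisor, multiplication by its equation identifies $\HH(X,L-\Gamma)$ with the space of sections in $\HH(X,L)$ vanishing on $p^{-1}(\Gamma)$.

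\smallskip
We begin with some vanishing statements on curves.

\begin{lemma}\label{van}
Let $C$ be a smooth compact curve. Then $\HH(C,L)=0$ in each of the following cases:
\begin{enumerate}
\item $\deg L<0$;
\item $L$ is trivial and the components of $\tilde C$ are not compact;
\item there is a map $\pi:C\to B$ of degree $k>0$ onto a curve of genus $b\ge2$ such that $\pi\circ p$ lifts to a map $\tilde\pi$ to the universal cover $\DD$ of $B$, and $\deg L\le k(b-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in\HH(C,L)$. By \eqref{cauchy}, $|s|$ attains its maximum.

In case (1) choose a metric of negative curvature on $L$. Then $\log|s|^2$ is strictly subharmonic where $s\neq0$, so $s=0$.

In case (2), $s$ is constant on a component where the maximum is attained, and this constant is $0$.

In case (3) let $\omega$ be the hyperbolic area form of $B$. It has integral $4\pi(b-1)$ and lifts to $4(1-|z|^2)^{-2}dx\,dy$. Set $\lambda=\deg L/(k(b-1))\le1$, and give $L$ a metric whose Chern form is the pull-back of $\lambda\omega/4\pi$. Since
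$$\tfrac{i}{2\pi}\,\partial\bar\partial\log(1-|z|^2)=-\tfrac1{4\pi}\,\omega,$$
the function $u=|s|^2(1-|\tilde\pi|^2)^{-\lambda}$ is locally the squared modulus of a holomorphic function.

Let $\Psi(z)$ be the sum of the values of $u$ on $\tilde\pi^{-1}(z)$, counted with multiplicity. The preimage of a small disc of $\DD$ is a disjoint union of discs, each mapping properly onto it. Each of them contributes to $\Psi$ a continuous subharmonic function, and the sum converges uniformly by \eqref{cauchy}. So $\Psi\ge0$ is subharmonic, and
$$4\int_{\DD}\Psi(z)\,(1-|z|^2)^{\lambda-2}\,dx\,dy=\int_{\tilde C}|s|^2\,\tilde\pi^*\omega<\infty .$$
The mean of $\Psi$ on the circle $|z|=r$ is nondecreasing in $r$, while $\lambda-2\le-1$. Therefore all these means vanish, and $s=0$.
\end{proof}

In the rest of this section $\tilde C$ is connected and $G$ is infinite.

The classical theorem of Clifford follows from a lower bound for the dimension of a product of linear systems. To get such a bound here, we compare dimensions with densities of random sets of zeros. For comparisons of this kind in the case of lattice orbits in the disc, see \cite{Jo}.

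Let $\Sigma\subset C$ be a finite set, $E=p^{-1}(\Sigma)$, and $E_0\subset E$ a set of representatives of the $G$-orbits. Let $N$ be a line bundle with $\deg N<\#\Sigma$. Trivializing its fibres over $\Sigma$, we get a bounded equivariant map
$$\ev:\HH(C,N)\to\ell^2(E),$$
which is injective by (c) and lemma \ref{van}(1). Let $V_N$ be the closure of its image and $P_N$ the orthogonal projection onto $V_N$. By (a),
\begin{equation}\label{trace}
h_G(C,N)=\dim_GV_N=\sum_{x\in E_0}\langle P_N\delta_x,\delta_x\rangle .
\end{equation}

\begin{defi}
An \emph{invariant random subset} $Y\subset E$ is a $G$-invariant Borel probability measure on the set of subsets of $E$. Its \emph{density} is $\sum_{x\in E_0}\mathbf P(x\in Y)$.
\end{defi}

The next lemma is an instance of the mass transport principle (cf.\ \cite{BLPS}).

\begin{lemma}\label{count}
If $Y$ is ergodic and has density less than $h_G(C,N)$, then almost surely some nonzero section in $\HH(C,N)$ vanishes on $Y$.
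\end{lemma}

\begin{proof}
The polar decomposition of $\ev$ gives an equivariant unitary map $U:V_N\to\HH(C,N)$. Let $1_Y$ be the projection onto $\ell^2(Y)$, and consider the operator
$$T_Y=1_Y\circ\ev\circ\, U\circ P_N$$
on $\ell^2(E)$. Let $W_Y$ be the partial isometry in its polar decomposition. It is the strong limit of $T_Y(T_Y^*T_Y+\varepsilon)^{-1/2}$ as $\varepsilon\to0$. So it is a Borel function of $Y$, and $W_{\gamma Y}=\gamma W_Y\gamma^{-1}$. Moreover $W_YW_Y^*\le1_Y$.

No nonzero section vanishes on $Y$ if and only if $W_Y^*W_Y=P_N$. This is an invariant event. If the lemma fails, by ergodicity it has probability $1$.

The function $m(x,y)=\mathbf E\,|\langle W_Y\delta_x,\delta_y\rangle|^2$ satisfies $m(\gamma x,\gamma y)=m(x,y)$. As $G$ acts freely on $E$,
$$\sum_{x\in E_0}\sum_{y\in E}m(x,y)=\sum_{y\in E_0}\sum_{x\in E}m(x,y).$$
The left hand side is $h_G(C,N)$ by \eqref{trace}. The right hand side is $\sum_{y\in E_0}\mathbf E\|W_Y^*\delta_y\|^2$, which is at most the density of $Y$. This is a contradiction.
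\end{proof}

In the opposite direction we use the following theorem of Lyons (see \cite{BQS} for its continuous version).

\begin{teo}[\cite{Ly}, section 7, in particular Theorem 7.11]\label{lyons}
Let $E$ be a countable set and $P$ the orthogonal projection onto a closed subspace $V\subset\ell^2(E)$. There is a random subset $Y\subset E$, unique in law, such that
$$\mathbf P(A\subset Y)=\det\big(\langle P\delta_x,\delta_y\rangle\big)_{x,y\in A}$$
for every finite $A\subset E$. Almost surely the vectors $P\delta_y$, $y\in Y$, span a dense subspace of $V$; that is, no nonzero element of $V$ vanishes on $Y$.
\end{teo}

\begin{prop}\label{add}
If $h_G(C,L)>0$ and $h_G(C,M)>0$, then
$$h_G(C,L+M)\ge h_G(C,L)+h_G(C,M).$$
\end{prop}

\begin{proof}
Write $\alpha=h_G(C,L)$, $\beta=h_G(C,M)$, and suppose $h_G(C,L+M)<\alpha+\beta$. Take $\Sigma$ with more points than the degrees of $L$, $M$ and $L+M$. Let $Y$ be the random set given by theorem \ref{lyons} for $V=V_{L+M}$, and put $P=P_{L+M}$. Then $Y$ is invariant, and by \eqref{trace} its density is $h_G(C,L+M)$.

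Split $Y=Y_1\sqcup Y_2$ by assigning its points independently to $Y_1$ with probability $t=\alpha/(\alpha+\beta)$. The invariant random sets $Y_1$ and $Y_2$ have densities less than $\alpha$ and $\beta$ respectively.

We check that they are ergodic. For finite $A$ we have $\mathbf P(A\subset Y_1)=t^{\#A}\,\mathbf P(A\subset Y)$. When $\gamma$ leaves every finite subset of $G$, the entries $\langle P\delta_x,\delta_{\gamma y}\rangle$ tend to $0$. So for finite $A,A'$
$$\mathbf P(A\cup\gamma A'\subset Y_1)\longrightarrow\mathbf P(A\subset Y_1)\,\mathbf P(A'\subset Y_1).$$
The indicator functions of the events $\{A\subset Y_1\}$ span a dense subspace of $L^2$. Hence $Y_1$ is mixing, and ergodic because $G$ is infinite. The same holds for $Y_2$.

By lemma \ref{count}, almost surely there are nonzero sections $s_1\in\HH(C,L)$ and $s_2\in\HH(C,M)$ vanishing on $Y_1$ and $Y_2$ respectively. Since $\tilde C$ is connected, $s_1s_2$ is a nonzero element of $\HH(C,L+M)$. Then $\ev(s_1s_2)$ is a nonzero element of $V$ vanishing on $Y$, contradicting theorem \ref{lyons}.
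\end{proof}

We can now prove theorem \ref{cliff0}.

\begin{teo}\label{cliff}
If $d=\deg L$ satisfies $0\le d\le2g-2$, then $h_G(C,L)\le d/2$.
\end{teo}

\begin{proof}
We may assume $h_G(C,L)>0$. If $h_G(C,K_C-L)=0$, then \eqref{rr1} gives $h_G(C,L)=d+1-g\le d/2$.

Otherwise, note that $h_G(C,K_C)=g-1$ by \eqref{rr1} and lemma \ref{van}(2). Proposition \ref{add} gives
$$h_G(C,L)+h_G(C,K_C-L)\le g-1,$$
and adding \eqref{rr1} we obtain $2h_G(C,L)\le d$.
\end{proof}

\section{The slope inequality.}\label{slope}

Let $f:S\to B$ be a fibration. Until the end of the proof of proposition \ref{lower} we assume that
$$\V_f\ \text{is infinite}\qquad\text{and}\qquad b\ge2 .$$
Let $p:\tilde S\to S$ be the universal cover and $G=\pi_1(S)$. Every smooth curve mapping to $S$ is given the induced $G$-covering. The map $f\circ p$ lifts to $\DD$. The components of the covering induced on a smooth fibre are Galois with group $\V_f$, so theorem \ref{cliff} applies to them.

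If $\Gamma\subset S$ is an irreducible curve with normalization $\nu:\Gamma'\to S$, then (a) and (c) give
\begin{equation}\label{restr}
h_G(S,L-\Gamma)\le h_G(S,L)\le h_G(S,L-\Gamma)+h_G(\Gamma',\nu^*L).
\end{equation}

Fix a very ample divisor $H$ on $S$ and a divisor $\theta$ of degree $b-1$ on $B$. For a divisor $M$ on $S$ we set
$$\varphi(M)=h_G(S,M+f^*\theta).$$
We are going to bound $\varphi(K_f)$ from above and from below.

\begin{lemma}\label{nef}
If $\varphi(M)>0$, there is a divisor $Z\ge0$ such that $M-Z$ is nef and $\varphi(M-Z)=\varphi(M)$.
\end{lemma}

\begin{proof}
Suppose $M\Gamma<0$ for an irreducible curve $\Gamma$, and let $k=F\Gamma\ge0$. The pull-back of $M+f^*\theta$ to the normalization of $\Gamma$ has degree less than $k(b-1)$. It has no square integrable sections, by lemma \ref{van}(1) if $k=0$ and by lemma \ref{van}(3) if $k>0$. So \eqref{restr} gives $\varphi(M-\Gamma)=\varphi(M)$. We replace $M$ by $M-\Gamma$ and repeat.

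Each step lowers $MH$ by at least $1$. On the other hand, a nonzero element of $\HH(S,M+f^*\theta)$ has nonzero restriction over some smooth curve in $|H|$. By lemma \ref{van}(1), $\varphi(M)>0$ then implies $(M+f^*\theta)H\ge0$. Hence the process stops.
\end{proof}

\begin{prop}\label{upper}
If $M$ is a nef divisor and $d=MF\le2g-2$, then
$$\varphi(M)\le\tfrac14M^2+\tfrac12d .$$
\end{prop}

\begin{proof}
We use induction on the nonnegative integer $MH$. The restriction of $M+f^*\theta$ to $F$ has degree $d\ge0$, so \eqref{restr} and theorem \ref{cliff} give
$$\varphi(M)\le\varphi(M-F)+\tfrac12d .$$
It is enough to show that $\varphi(M-F)\le\frac14M^2$. This is clear if $\varphi(M-F)=0$.

Otherwise lemma \ref{nef} gives a nef divisor $M'=M-F-Z$, with $Z\ge0$, such that $\varphi(M')=\varphi(M-F)$. We have $M'H<MH$ and $d':=M'F\le d$. As $M+M'$ is nef,
$$M^2-M'^2=(M+M')(F+Z)\ge d+d'\ge2d'.$$
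By induction, $\varphi(M')\le\frac14M'^2+\frac12d'\le\frac14M^2$.
\end{proof}

\begin{prop}\label{lower}
$\varphi(K_f)\ge\chi_f$.
\end{prop}

\begin{proof}
Let $L=K_f+f^*\theta$. Then $K_S-L=f^*(K_B-\theta)$ is numerically equivalent to $(b-1)F$, so by Riemann--Roch
$$\chi(S,L)=\chi(\OO_S)-\tfrac12(b-1)\,LF=\chi(\OO_S)-(b-1)(g-1)=\chi_f .$$
The bundle $K_S-L$ is trivial on every smooth fibre. By lemma \ref{van}(2), an element of $\HH(S,K_S-L)$ vanishes over all smooth fibres, hence identically. Now apply \eqref{rr2}.
\end{proof}

We now drop the assumption on $b$ and prove theorem \ref{main0}.

\begin{teo}\label{main}
If $\V_f$ is infinite, then $K_f^2\ge4\chi_f$.
\end{teo}

\begin{proof}
For $m\ge2$, let $B'\to B$ be a cyclic cover of degree $m$, totally branched over $3m$ points with smooth fibres and unramified elsewhere. By the Hurwitz formula $B'$ has genus at least $2$.

The surface $S'=S\times_BB'$ is smooth and $f':S'\to B'$ has the same fibres as $f$, so it is a fibration in our sense. The divisor $K_{f'}$ is the pull-back of $K_f$, and by flat base change the same holds for their direct images. Hence
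$$K_{f'}^2=mK_f^2,\qquad\chi_{f'}=m\chi_f .$$
The group $\V_{f'}$ surjects onto $\V_f$, so it is infinite. We may therefore apply propositions \ref{lower} and \ref{upper} to $f'$, with $M=K_{f'}$, and we get
$$m\chi_f\le\tfrac m4K_f^2+g-1 .$$
Divide by $m$ and let $m\to\infty$.
\end{proof}

To pass from finiteness to theorem \ref{top0} we need a standard remark on extensions of surface groups.

\begin{lemma}\label{sep}
If $\V_f$ is finite, then $\pi_1(S)$ is residually finite.
\end{lemma}

\begin{proof}
The orbifold group $\pi_1(S)/\V_f$ is either finite, in which case we are done, or it has a subgroup of finite index $\Pi$ which is the fundamental group of a compact Riemann surface of positive genus.

Let $\Lambda$ be the intersection of the preimage of $\Pi$ with the centralizer of $\V_f$. It has finite index in $\pi_1(S)$. It is a central extension of a surface group $\Pi_1\subset\Pi$ by the finite abelian group $A=\Lambda\cap\V_f$.

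Choose a subgroup $\Pi_2\subset\Pi_1$ of index $\#A$. The restriction map $A\cong H^2(\Pi_1,A)\to H^2(\Pi_2,A)\cong A$ is multiplication by the index, hence zero. So the extension splits over $\Pi_2$. Thus $\pi_1(S)$ contains the residually finite group $\Pi_2$ with finite index.
\end{proof}

\begin{teo}\label{top}
If $K_f^2<4\chi_f$, then $\pi_1(S)$ is residually finite and $\V_f$ has order at most $2$. If the general fibre is not hyperelliptic, $\V_f$ is trivial.
\end{teo}

\begin{proof}
By theorem \ref{main} the group $\V_f$ is finite. By lemma \ref{sep}, $\pi_1(S)$ is residually finite, so $\V_f$ injects into $\pi_1^{\rm alg}(S)$. Its image lies in the image of $\pi_1^{\rm alg}(F)$, and theorem \ref{xiao} concludes the proof.
\end{proof}

\section{A family of examples.}\label{family}

The following double covers are well known in the study of slopes (cf.\ \cite{CS}). They show that the constant $4$ is optimal in every genus, and that it cannot be raised by asking $\V_f$ to surject onto the fundamental group of a curve of given genus.

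\begin{prop}
Let $\gamma\ge1$ and $g\ge3\gamma-1$. There is a fibration of genus $g$ and slope $4(g-1)/(g-\gamma)$ whose vertical group surjects onto the fundamental group of a curve of genus $\gamma$. In particular, for every $g\ge2$ there is a fibration of slope $4$ with infinite vertical group.
\end{prop}

\begin{proof}
Let $C$ be a curve of genus $\gamma$ and $A$ a line bundle on $C$ of degree $a=g-2\gamma+1\ge\gamma$. On $C\times\PP^1$ the system $|2(A\boxtimes\OO(1))|$ has no base points. Let $q:S\to C\times\PP^1$ be the associated double cover branched along a smooth member, and $f:S\to\PP^1$ the induced map.

A general fibre $F$ is a double cover of $C$ branched at $2a>0$ points. So it has genus $g$, and $\pi_1(F)\to\pi_1(C)$ is surjective. Since this map factors through $\pi_1(S)$, the group $\V_f$ surjects onto $\pi_1(C)$.

The divisor $K_f=q^*\big((K_C+A)\boxtimes\OO(1)\big)$ is ample, so no fibre contains a $(-1)$-curve. Finally
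$$K_f^2=4(g-1),\qquad f_*\OO_S(K_f)=\OO^{\oplus\gamma}\oplus\OO(1)^{\oplus(g-\gamma)},$$
so that $\chi_f=g-\gamma$.
\end{proof}

\begin{rem}
For $\gamma=1$ the fibres give equality in theorem \ref{cliff}. Pull back the universal cover of the elliptic curve $C$ to $F$, so that $G=\mathbb Z^2$. Let $L$ be the pull-back of a line bundle $N$ on $C$ with $0\le\deg N\le g-1$. By \eqref{rr1},
$$h_G(F,L)\ge h_G(C,N)\ge\deg N=\tfrac12\deg L .$$
For finite $G$ the theorem fails, since $h_G(F,\OO_F)=1/\#G$.
\end{rem}

\begin{rem}
Theorem \ref{main} has no analogue for non-holomorphic Lefschetz fibrations. Altun\"oz and \c Cengel \cite{AC} construct Lefschetz fibrations over the sphere with any finitely presented fundamental group and with slope arbitrarily close to $2$.
\end{rem}

\begin{thebibliography}{BLPS}

\bibitem[AC]{AC} T. Altun\"oz, A. \c Cengel, \emph{Low-slope Lefschetz fibrations with finitely presented fundamental groups}, arXiv:2611.28258.

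\bibitem[At]{At} M. F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque 32--33 (1976), 43--72.

\bibitem[Be]{Be} A. Beauville, \emph{L'in\'egalit\'e $p_g\ge2q-4$ pour les surfaces de type g\'en\'eral}, appendix to a paper of O. Debarre, Bull. Soc. Math. France 110 (1982), 319--346.

\bibitem[BLPS]{BLPS} I. Benjamini, R. Lyons, Y. Peres, O. Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. 9 (1999), 29--66.

\bibitem[BQS]{BQS} A. I. Bufetov, Y. Qiu, A. Shamov, \emph{Kernels of conditional determinantal measures and the proof of the Lyons--Peres conjecture}, arXiv:1612.06751.

\bibitem[CKO]{CKO} F. Catanese, J. Keum, K. Oguiso, \emph{Some remarks on the universal cover of an open K3 surface}, Math. Ann. 325 (2003), 279--286.

\bibitem[CH]{CH} M. Cornalba, J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 455--475.

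\bibitem[CS]{CS} M. Cornalba, L. Stoppino, \emph{A sharp bound for the slope of double cover fibrations}, Michigan Math. J. 56 (2008), 551--561.

\bibitem[Gr]{Gr} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991), 263--292.

\bibitem[Jo]{Jo} V. F. R. Jones, \emph{Bergman space zero sets, modular forms, von Neumann dimension and ordered groups}, Enseign. Math. 69 (2023).

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

\bibitem[LZ]{LZ} X. Lu, K. Zuo, \emph{On the gonality and the slope of a fibered surface}, Adv. Math. 324 (2018), 336--354.

\bibitem[Lu]{Lu} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[Ly]{Ly} R. Lyons, \emph{Determinantal probability measures}, Publ. Math. IH\'ES 98 (2003), 167--212.

\bibitem[MP]{MP} M. Mendes Lopes, R. Pardini, \emph{On the algebraic fundamental group of surfaces with $K^2\le3\chi$}, J. Differential Geom. 77 (2007), 189--199.

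\bibitem[To]{To} D. Toledo, \emph{Projective varieties with non-residually finite fundamental group}, Publ. Math. IH\'ES 77 (1993), 103--119.

\bibitem[X1]{X1} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987), 449--466.

\bibitem[X2]{X2} G. Xiao, \emph{$\pi_1$ of elliptic and hyperelliptic surfaces}, Internat. J. Math. 2 (1991), 599--615.

\bibitem[YZ]{YZ} X. Yuan, T. Zhang, \emph{Relative Noether inequality on fibered surfaces}, Adv. Math. 259 (2014), 89--115.

\end{thebibliography}
\end{document}
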